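\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}

\begin{document}
\title[Polynomial Invariants of $p$-Groups]{Polynomial Invariants of $p$-Groups:\\ A Short Proof of Braun's Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braun characterized the finite $p$-groups $G\subset GL(V)$, over a field of characteristic $p$, whose invariant ring $S(V)^G$ is a polynomial ring. He gave one theorem for $\dim V=3$ and another, involving the Cohen-Macaulay property, for $\dim V\ge 4$. We deduce both from the following stronger statement, whose proof is short and works over every field.

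\begin{theoremc}
Suppose $\dim V\ge 2$. The ring $S(V)^G$ is polynomial if and only if:
\begin{enumerate}
\item $G$ is generated by transvections, and
\item the pointwise stabilizer of every $G$-stable plane in $V^*$ has a polynomial ring of invariants.
\end{enumerate}
\end{theoremc}
\end{abstract}

\maketitle

\section{\bf Introduction}

Throughout, $F$ is a field of characteristic $p>0$, $V$ is an $F$-vector space of finite dimension $n$, and $S:=S(V)$ is its symmetric algebra. A finite group $G\subset GL(V)$ acts on $S$ and on the dual space $V^*$. For a subspace $U\subset V^*$ we write $G_U$ for the subgroup fixing $U$ pointwise.

When $p\nmid |G|$, the Shephard-Todd-Chevalley-Serre theorem says that $S^G$ is a polynomial ring exactly when pseudo-reflections generate $G$. One implication survives for all $G$.

\begin{theorem}[Serre \cite{Se}; see also {\cite[\S7.2]{Be}}]
If $S^G$ is a polynomial ring, then $G$ is generated by pseudo-reflections.
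\end{theorem}

Serre showed as well that polynomiality passes from $S^G$ to every $S^{G_U}$. These two necessary conditions, the second taken for all $U\neq0$, are also sufficient. This was proved by Kemper and Malle \cite{KM} for irreducible $V$, by Braun \cite{Br2} for $G\subset SL(V)$, and recently by Chen \cite{Ch} in general. It says nothing about a $p$-group, which fixes a line $U\subset V^*$ and so equals $G_U$.

For $p$-groups, Nakajima \cite{N2} found a criterion over the prime field. Braun proved the following two theorems over an arbitrary field, the second being the main result of \cite{Br1}.

\begin{theorema}[Braun]
Let $G\subset GL(V)$ be a finite $p$-group and let $n=3$. The ring $S^G$ is polynomial if and only if transvections generate $G$.
\end{theorema}

\begin{theoremb}[Braun]
Let $G\subset GL(V)$ be a finite $p$-group and let $n\ge4$. The ring $S^G$ is polynomial if and only if both of the following hold:
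\begin{enumerate}
\item $S^{G_U}$ is a polynomial ring for every $2$-dimensional subspace $U\subset V^*$;
\item $S^G$ is Cohen-Macaulay.
\end{enumerate}
Furthermore, $(1)$ holds if and only if:
\begin{enumerate}
\setcounter{enumi}{2}
\item the non-smooth locus of $S^G$ has dimension at most $1$.
\end{enumerate}
\end{theoremb}

Braun's proofs are, as far as we know, the only ones in the literature. He proves Theorem A by computing generators. For Theorem B he passes to a perfect field and cuts $S^G$ by $n-3$ hypersurfaces, following Serre's conditions and the shape of the generators through each cut. He then treats three cases in dimension $3$, using the generators found for Theorem A, and finishes with a degree count. Hypersurface sections, together with one of Braun's lemmas, are also used in \cite{Ch} to prove a different criterion: for a $p$-group, $S^G$ is polynomial if and only if it is a direct summand of $S$.

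We obtain Theorems A and B, each in a few lines, from a single statement with no Cohen-Macaulay hypothesis.

\begin{theoremc}
Let $G\subset GL(V)$ be a finite $p$-group and let $n\ge2$. The ring $S^G$ is polynomial if and only if both of the following hold:
\begin{enumerate}
\item $G$ is generated by transvections;
\item $S^{G_U}$ is a polynomial ring for every $G$-stable $2$-dimensional subspace $U\subset V^*$.
\end{enumerate}
\end{theoremc}

Here is the idea. We choose $G$-invariants $x_1,x_2,\dots$ one at a time. At each stage $x_1,\dots,x_r$ are among the variables of the polynomial ring $S^T$, where $T$ is the pointwise stabilizer of their common zeros. Among the remaining variables of least degree there is one, $y$, with $gy-y\in F[x_1,\dots,x_r]$ for all $g\in G$. If $g$ is a transvection, then $gy-y$ is divisible by the linear form spanning $(g-1)V$, and this forces $gy=y$. So $y$ is already $G$-invariant, and no lifting from a quotient ring is needed. After $n-1$ steps one variable remains, and we replace it by its orbit product. This argument (Proposition \ref{next}, Lemma \ref{last} and Theorem \ref{core}) uses only unique factorization and Krull's height theorem. It replaces both the hypersurface sections and the three-dimensional computation.

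Several ideas come from earlier work. A chain of pointwise stabilizers, with generators ordered by degree, is used in \cite{Br1}. The closest relative of Proposition \ref{next} is \cite[Theorem 1]{Br2}, which Braun traces back to \cite{N2}. It too produces $G$-invariant variables of a ring $S^{G_U}$. However, it relies on Cohen-Macaulay hypersurface sections, and it assumes polynomiality for the stabilizers of all lines, which for a $p$-group is the desired conclusion. The observation that a pseudo-reflection $g$ fixes pointwise any submodule not containing $(g-1)V$ \cite[Lemma 2.5]{Br2} is a linear prototype of our key step. Orbit products of the linear forms attached to transvections appear in the work of Kummini and Mondal \cite{KuM}. Lemmas \ref{locus} and \ref{last} and Corollary \ref{stab} are known, and we include their proofs.

Apart from textbook commutative algebra, we quote three results without proof: Serre's theorem above, Theorem \ref{etale} and Theorem \ref{kemper}. All three are quoted in \cite{Br1} too. No result of \cite{Br1,Br2,Ch} is used in our proofs.

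\begin{convention}
An element $g$ is a \emph{pseudo-reflection} if $g-1$ has rank $1$, and a \emph{bireflection} if $g-1$ has rank at most $2$. The rank is the same on $V$ and on $V^*$. A \emph{transvection} is a unipotent pseudo-reflection, so every pseudo-reflection in a $p$-group is one. We use freely that a finite $p$-group has a non-zero fixed vector in every non-zero representation over $F$, and that its elements have no eigenvalue other than $1$.
\end{convention}

\section{\bf Theorem C}

\begin{notation}
Let $B=S^H$ for a finite group $H\subset GL(V)$. This is a finitely generated graded domain of dimension $n$. We write $B_d$ for its component of degree $d$ and $B_+$ for its irrelevant ideal. Homogeneous elements of $B_+$ generate the algebra $B$ if and only if they span $B_+/B_+^2$. Hence
\begin{equation}\label{graded}
B\text{ is a polynomial ring}\iff \dim_FB_+/B_+^2=n\iff B\text{ is regular at }B_+ .
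\end{equation}
When this holds, we call homogeneous elements $x_1,\dots,x_r\in B_+$ \emph{variables of $B$} if they are linearly independent modulo $B_+^2$. Equivalently, they can be completed to $n$ algebraically independent homogeneous generators of $B$.

Let $\bar F$ be an algebraic closure of $F$. Put $X:=V^*\otimes_F\bar F$, and put $\bar U:=U\otimes_F\bar F\subset X$ for a subspace $U\subset V^*$. The quotient variety $X/H$ has coordinate ring $S^H\otimes_F\bar F$. So by \eqref{graded}, $S^H$ is a polynomial ring if and only if $X/H$ is smooth at the image of $0$.

Let $\Sigma\subset X$ be the preimage of the singular locus of $X/G$. It is closed. Its dimension is that of the non-smooth locus of $S^G$, because $X\to X/G$ is finite and surjective and the smooth locus commutes with field extension.
\end{notation}

We first collect the standard facts about stabilizers (compare \cite{Se,K2}).

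\begin{Theorem}[{\cite[Expos\'e V, Prop. 2.2]{Gr}}]\label{etale}
Let $G\subset GL(V)$ be finite, and let $u\in X$ have stabilizer $G_u$. Then $X/G_u\to X/G$ is \'etale at the image of $u$. In particular, $X/G$ is smooth at the image of $u$ if and only if $X/G_u$ is.
\end{Theorem}

\begin{Lemma}\label{locus}
Let $G\subset GL(V)$ be finite.
\begin{enumerate}
\item For a subspace $U\subset V^*$, the ring $S^{G_U}$ fails to be polynomial if and only if $\bar U\subset\Sigma$.
\item $\Sigma$ is a finite, possibly empty, union of subspaces of the form $\bar U$.
\end{enumerate}
\end{Lemma}

\textbf{Proof:}
Translation by $u\in X$ commutes with $G_u$. It therefore induces an automorphism of $X/G_u$ taking the image of $0$ to the image of $u$. By Theorem \ref{etale},
\begin{equation}\label{point}
u\in\Sigma\iff S^{G_u}\text{ is not a polynomial ring.}
\end{equation}
We have $G_u=G_U$ for all $u\in\bar U$ outside finitely many proper subspaces, hence for a dense set of $u\in\bar U$. As $\Sigma$ is closed, (1) follows from \eqref{point}.

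Given $u\in\Sigma$, let $U$ be the fixed space of $G_u$ in $V^*$. Then $u\in\bar U$ and $G_U=G_u$, so $\bar U\subset\Sigma$ by \eqref{point} and (1). Only finitely many $U$ arise in this way, which gives (2). $\Box$

\begin{Corollary}\label{stab}
Let $G\subset GL(V)$ be finite.
\begin{enumerate}
\item If $U'\subset U\subset V^*$ and $S^{G_{U'}}$ is a polynomial ring, then so is $S^{G_U}$.
\item Conditions $(1)$ and $(3)$ of Theorem B are equivalent.
\item If $U\subset V^*$ is a hyperplane, then $S^{G_U}$ is a polynomial ring.
\end{enumerate}
\end{Corollary}

\textbf{Proof:}
Item (1) is immediate from Lemma \ref{locus}(1). By Lemma \ref{locus}(2), $\dim\Sigma\le1$ if and only if $\Sigma$ contains no $\bar U$ with $\dim U=2$, which gives (2). Finally, $X/G$ is normal, so $\Sigma$ has codimension at least $2$ and contains no hyperplane. This gives (3). $\Box$

\medskip
Item (1) is due to Serre, and item (3) to Nakajima \cite{N1} and Landweber-Stong \cite{LS}. We now turn to the main argument, which does not use the three statements above.

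\begin{notation}
Given homogeneous $x_1,\dots,x_r\in S^G$ of positive degree, $r\ge0$, set
\[
I_r:=\sqrt{(x_1,\dots,x_r)S},\qquad W_r:=I_r\cap V,\qquad T_r:=\{g\in G\mid (g-1)V\subset W_r\}.
\]
Thus $T_0=1$, and $T_r\subset T_{r+1}$ if a further invariant $x_{r+1}$ is adjoined. The subspace $W_r$ is $G$-stable, so $T_r$ is normal in $G$. Its annihilator $U_r:=W_r^\perp\subset V^*$ is $G$-stable as well, and
\begin{equation}\label{dim}
T_r=G_{U_r},\qquad \dim U_r\ge n-r .
\end{equation}
For the inequality, note that a minimal prime of $(x_1,\dots,x_r)S$ has height at most $r$ and contains the prime $W_rS$, whose height is $\dim W_r$.
\end{notation}

\begin{Proposition}\label{next}
Let $G\subset GL(V)$ be a finite $p$-group generated by transvections, and let $0\le r<n$. Suppose that $B:=S^{T_r}$ is a polynomial ring and that $x_1,\dots,x_r\in S^G$ are variables of $B$. Then there is $y\in S^G$ such that $x_1,\dots,x_r,y$ are variables of $B$.
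\end{Proposition}

\textbf{Proof:}
Put $T:=T_r$ and $P:=F[x_1,\dots,x_r]\subset S^G$. Write $B=P[y_1,\dots,y_{n-r}]$ with the $y_j$ homogeneous. Since $T$ is normal, $G$ acts on $B$.

\smallskip
\textbf{Step 1:} \underline{The choice of $y$.}
Let $d$ be the least degree of the $y_j$, and let $Y$ be the $F$-span of those of degree $d$. A monomial of degree $d$ which involves some $y_j$ must equal $y_j$, so $B_d=P_d\oplus Y$. The $p$-group $G$ fixes a non-zero vector of $B_d/P_d$. Represent it by $y\in Y$. Then $x_1,\dots,x_r,y$ are variables of $B$, and
\[
gy-y\in P\qquad\text{for all }g\in G .
\]

\textbf{Step 2:} \underline{Every transvection $g\in G$ fixes $y$.}
Write $(g-1)V=F\ell$, and suppose that $f:=gy-y$ is non-zero. Since $g$ acts trivially on $S/\ell S$, the linear form $\ell$ divides $f$. Since $f$ is $T$-invariant, so does every member of the orbit $T\ell$. Distinct members of this orbit are non-proportional, because elements of $T$ have no eigenvalue other than $1$. Therefore
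\[
\nu:=\prod_{\ell'\in T\ell}\ell'
\]
divides $f$ in $S$. Both $\nu$ and $f$ are $T$-invariant, so $\nu$ divides $f$ in $B$.

In $B=P[y_1,\dots,y_{n-r}]$, a divisor of a non-zero element of $P$ lies in $P$. So $\nu\in P$, and as $\nu$ is homogeneous of positive degree, $\nu\in I_r$. By the definition of $T$, each $\ell'\in T\ell$ is congruent to $\ell$ modulo $I_r$. Hence
\[
\ell^{\,|T\ell|}\equiv\nu\equiv0\pmod{I_r}.
\]
The ideal $I_r$ is radical, so $\ell\in W_r$, that is, $g\in T$. But $T$ fixes $y$, which contradicts $f\neq0$.

\smallskip
Since transvections generate $G$, we conclude that $y\in S^G$. $\Box$

\begin{Lemma}\label{last}
Let $P$ be a domain, and let a finite group $G$ act on the polynomial ring $P[z]$ by $P$-algebra automorphisms, with $gz-z\in P$ for all $g\in G$. Then $P[z]^G=P[N]$, where $N$ is the product of the elements of the orbit $Gz$.
\end{Lemma}

\textbf{Proof:}
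The invariant $N$ is monic in $z$ of degree $m:=|Gz|$. Given $f\in P[z]^G$, write $f=qN+h$ with $\deg_zh<m$. The action preserves $\deg_z$, so $q$ and $h$ are invariant by uniqueness of division. Thus $h(z+c)=h(z)$ for the $m$ distinct elements $c=gz-z$ of $P$. Setting $z=0$ shows that $h-h(0)$ has $m$ roots in $P$, so $h\in P$. By induction on $\deg_z f$ we have $q\in P[N]$, and hence $f\in P[N]$. $\Box$

\begin{Theorem}\label{core}
Let $n\ge2$, and let $G\subset GL(V)$ be a finite $p$-group generated by transvections. Suppose that $S^{G_U}$ is a polynomial ring for every $G$-stable subspace $U\subset V^*$ with $\dim U\ge2$. Then $S^G$ is a polynomial ring.
\end{Theorem}

\textbf{Proof:}
By \eqref{dim} and the hypothesis, $S^{T_r}$ is a polynomial ring whenever $r\le n-2$, whatever the choice of $x_1,\dots,x_r$. We construct, for $r=0,\dots,n-2$ in turn, elements $x_1,\dots,x_r\in S^G$ which are variables of $S^{T_r}$. There is nothing to do for $r=0$.

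Given them for some $r\le n-2$, Proposition \ref{next} yields $x_{r+1}\in S^G$ such that $x_1,\dots,x_{r+1}$ are variables of $S^{T_r}$. These elements lie in the subring $S^{T_{r+1}}$. They are linearly independent modulo $(S^{T_r}_+)^2$, hence also modulo the smaller space $(S^{T_{r+1}}_+)^2$. So if $r+1\le n-2$ they are variables of $S^{T_{r+1}}$, and the construction continues.

At $r=n-2$ it leaves us with $n-1$ variables of $B:=S^{T_{n-2}}$, all of them $G$-invariant. So $B=P[z]$, where $P:=F[x_1,\dots,x_{n-1}]\subset S^G$ and $z$ is homogeneous, say of degree $e$. The $p$-group $G$ acts trivially on the one-dimensional space $B_e/P_e$, so $gz-z\in P$ for all $g\in G$. By Lemma \ref{last},
\[
S^G=B^G=F[x_1,\dots,x_{n-1},N].
\]
This algebra has dimension $n$ and $n$ generators, so it is a polynomial ring. $\Box$

\medskip
\underline{\textbf{The proof of Theorem C:}}

If $S^G$ is a polynomial ring, then (1) holds by Serre's theorem, and (2) holds by Corollary \ref{stab}(1) with $U'=0$.

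Conversely, assume (1) and (2). Since $G$ is a $p$-group, every $G$-stable $U\subset V^*$ with $\dim U\ge2$ contains a $G$-stable plane. So $S^{G_U}$ is a polynomial ring by Corollary \ref{stab}(1), and Theorem \ref{core} applies. $\Box$

\section{\bf Theorem B}

The Cohen-Macaulay hypothesis serves only to show that transvections generate $G$. We deduce this, as in \cite[Lemma 2.5]{Br1}, from the following result.

\begin{Theorem}[Kemper {\cite[Cor. 3.7]{K1}}]\label{kemper}
If $G\subset GL(V)$ is a finite $p$-group and $S^G$ is Cohen-Macaulay, then $G$ is generated by bireflections.
\end{Theorem}

\underline{\textbf{The proof of Theorem B:}}

Conditions (1) and (3) are equivalent by Corollary \ref{stab}(2). If $S^G$ is a polynomial ring, then (2) is clear and (1) follows from Corollary \ref{stab}(1) with $U'=0$.

Assume (1) and (2). A bireflection $\sigma\in G$ fixes pointwise a subspace of $V^*$ of dimension $n-2\ge2$, so $\sigma\in G_U$ for some plane $U$. By (1) and Serre's theorem, $G_U$ is generated by transvections, so $\sigma$ is a product of transvections of $G$. By (2) and Theorem \ref{kemper}, $G$ is therefore generated by transvections. Theorem C now shows that $S^G$ is a polynomial ring. $\Box$

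\begin{Remark}
Planes cannot be replaced by $3$-dimensional subspaces in Theorem C. Braun \cite[\S2]{Br1} exhibits a $p$-group generated by transvections, with $n=4$, whose invariant ring is not polynomial. By Corollary \ref{stab}(3), all its stabilizers of $3$-dimensional subspaces have polynomial invariants.
\end{Remark}

\section{\bf Theorem A}

\underline{\textbf{The proof of Theorem A:}}

When $n=3$, every plane in $V^*$ is a hyperplane. So condition (2) of Theorem C always holds, by Corollary \ref{stab}(3), and Theorem C reduces to Theorem A. $\Box$

\begin{Example}
We run the construction for the unitriangular group $G\subset GL_3(\mathbb F_p)$, acting on a basis $v_1,v_2,v_3$ of $V$ and preserving the flag $Fv_1\subset Fv_1+Fv_2$. Take $x_1=v_1$. Then $T_1$ has order $p^2$, and $S^{T_1}=F[v_1,y,z]$ with
\[
y=v_2^p-v_1^{p-1}v_2,\qquad z=v_3^p-v_1^{p-1}v_3 .
\]
The group $G/T_1$ is generated by the transvection $v_3\mapsto v_3+v_2$, which fixes $y$ and sends $z$ to $z+y$. So $x_2=y$, and Lemma \ref{last} gives $S^G=F[v_1,\,y,\,z^p-y^{p-1}z]$.
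\end{Example}

\end{document}
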